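\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{pgfplots}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\quota}{\textsc{Quota}}
\newcommand{\E}{\mathbb{E}}

\title{Exact Thresholds for Mining Games with Pay Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mining game of Koutsoupias, Lazos, Serafino and Ogunlana, honest miners leave an amount $w$ in each block for whoever extends it. They proved that a suitable $w$ makes honest mining a best response for a miner of hash power $p<1/2$ who cannot withhold blocks, and for $p<0.344$ if he can. We show that the threshold is $1/2$ with withholding as well, and for every $p\ge0.341$ we find all the amounts that work. They form the interval $[(3p-1)/p^2,\,1/p]$ up to $p=(3-\sqrt5)/2\approx0.382$. Beyond that point only $w=1/p$ works, and it leaves the honest miners no profit, but a variable amount reaches $1/2$ with a profit on every honest block. Without withholding, the single amount $w=2$ works for all $p<1/2$.
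\end{abstract}

\section{Introduction}

Bitcoin~\cite{nakamoto} records its transactions in a chain of blocks, which miners produce by solving cryptographic puzzles. A miner earns a fixed reward for each of his blocks that stays in the longest chain. The protocol asks him to work on the last block of that chain and to publish whatever he finds at once. This behavior is known as \frontier{}.

A large miner can do better. He may fork the chain to replace the blocks of others, or hide his own blocks so that others waste their effort~\cite{ES}. Kiayias et al.~\cite{KKKT} captured these options in two stochastic games. In the \emph{immediate release} game a miner only chooses where to mine, and in the \emph{strategic release} game he also chooses when to publish. For each game one asks how much hash power a miner can have before \frontier{} stops being his best response.

Koutsoupias, Lazos, Serafino and Ogunlana~\cite{KLSO} raised these thresholds by letting miners \emph{pay forward} an amount to the creator of the next block. Their main theorem reaches hash power $1/2$, but it assumes immediate release and gives no bound on the amount. For strategic release their proof stops at $0.344$.

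In this work we remove both limitations of that theorem. We give an explicit amount for immediate release, and we solve the best response problem for strategic release in closed form on the whole range of hash powers that was left open. The main tool is an explicit piecewise linear potential for the states in which the large miner is not ahead.

\subsection{Our Results}

Let $p<1/2$ be the hash power of the strategic miner, Miner 1, and let $q=1-p$. Everyone else follows \frontier{} and pays forward $w$, measured in block rewards. We say that $w$ \emph{enforces} \frontier{} if \frontier{} is then a best response of Miner 1. Write
\[
p^\star=\frac{3-\sqrt5}{2}=0.38196\ldots
\]

For immediate release, every $w\ge0$ with $(p-q^2)/q^3\le w\le1/p$ enforces \frontier{} (Theorem~\ref{thm:immediate}). In particular, $w=2$ works for all $p<1/2$, so the honest miners need not know $p$.

Our main result is for strategic release (Theorem~\ref{thm:strategic}). For every $p<1/2$, the amount $w=1/p$ enforces \frontier{}. This replaces the $0.344$ of~\cite{KLSO} by $1/2$ in the same game. Moreover, the set of all enforcing amounts is as follows.
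\begin{center}
\begin{tabular}{ll}
\hline
Hash power & Amounts that enforce \frontier{}\\
\hline
$0<p\le0.328$ & $0\le w\le1/p$\\
$0.341\le p\le p^\star$ & $(3p-1)/p^2\le w\le1/p$\\
$p^\star<p<1/2$ & $w=1/p$ only\\
\hline
\end{tabular}
\end{center}
For $0.328<p<0.341$, all amounts in $[0.18,1/p]$ work, and we do not determine the smallest enforcing amount.

At $w=1/p$ the honest miners hand over their entire income on average. If they are to keep a positive share, or if $w$ may not exceed one block reward, the threshold is exactly $p^\star$. This identifies and proves the value of about $0.38$ that was found experimentally in~\cite{KLSO}.

The games of~\cite{KKKT,KLSO} allow a miner at most one block per level, and we also examine what happens without this rule. The threshold for constant amounts is then exactly $p^\star$, attained by $w=1$ (Theorem~\ref{thm:unrestricted}). An amount that depends on the chain brings it back to $1/2$, with a net reward of at least $(1-2p)/(1-p)$ for every honest block (Theorem~\ref{thm:variable}).

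All of these results concern the best response of Miner 1, which need not be unique. We do not study the incentives of the miners who pay.

\subsection{Related Work}

Eyal and Sirer~\cite{ES} introduced selfish mining, which is profitable for $p>1/3$ even if the attacker loses every tie. Sapirshtein et al.~\cite{SSZ} optimized the attack numerically and bounded the attacker's share by $p/(1-p)$, a ratio that also appears in the chain quality bound of Garay et al.~\cite{GKL}. Kiayias et al.~\cite{KKKT} proved that without payments \frontier{} is a best response up to $0.361$ for immediate release and up to $0.308$ for strategic release. Computations put the true values near $0.42$ and $0.3294$; see~\cite{KKKT,SSZ} and Grunspan and P\'erez-Marco~\cite{GP}. Sakurai et al.~\cite{SNS} recently certified near-tight bounds on the withholding threshold, for general tie-breaking and without payments.

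The closest work is~\cite{KLSO}, whose bounds are the best we know of for pay forward. From it and from~\cite{KKKT} we take the model, the use of potentials, and the affine form of the potential when Miner 1 is ahead. Our profitable deviations are variants of the strategy in~\cite{ES}.

Other defenses change different parts of the protocol. FruitChains, by Pass and Shi~\cite{PS}, redesigns the rewards and obtains an approximate equilibrium. Mueller-Frank et al.~\cite{MPT} obtain an exact equilibrium whenever all hash powers are below $1/2$, by having miners ignore a competing chain until it leads by many blocks. With pay forward, miners keep the longest chain rule. Rewards left for the next miner also arise in the study of transaction fees by Carlsten et al.~\cite{CKWN}.

\section{Model and Notation}

We use the game of~\cite{KLSO} with unbounded depth ($d=\infty$ there). The honest miners act as one player, Miner 2. Throughout,
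\[
0<p<\tfrac12,\qquad q=1-p,\qquad r=p/q,\qquad w\ge0,\qquad x^+=\max\{x,0\}.
\]
Note that $p\le p^\star$ if and only if $p\le q^2$.

\begin{definition}[Game]
The blocks form a rooted tree and are labelled by their creators. The root has level $0$ and counts as a public block of Miner 1 with no reward. The \emph{tip} is the deepest public block, with ties going to the one published first. The \emph{main chain} is the path from the root to the tip, and $H$ is its length.

In each \emph{phase}, Miner 1 selects a block. With probability $p$ he obtains a private child of it, and with probability $q$ Miner 2 publishes a child of the tip. Miner 1 must obey the \emph{level rule}: he never creates two blocks at the same level. Under \emph{immediate release} he publishes each block before the next phase. Under \emph{strategic release} he may publish any of his blocks between phases, one at a time and parents first.
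\end{definition}

Strategies may be randomized and may depend on the whole history. Miner 1 pays nothing forward, since payments have no effect on where Miner 2 mines.

\begin{definition}[Gain]
The reward $R$ of Miner 1 consists of $1$ for each of his blocks on the main chain, plus $w$ for each of these whose parent belongs to Miner 2. Let $R_n$ be its value at the moment $H$ reaches $n$. The \emph{gain} of a strategy is $\limsup_n\E[R_n]/n$, and a best response is a strategy of maximum gain.
\end{definition}

Under \frontier{} the labels on the main chain are independent, so the gain is
\[
g=p+pqw.
\]
This leaves $1-g=q(1-pw)$ per level to Miner 2. We call $R-gH$ the \emph{excess} of Miner 1, and we bound it by the usual potential argument.

\begin{lemma}\label{lem:martingale}
Let $X$ be a function of the position that starts at $0$ and satisfies $X\ge R-gH-1$. Suppose that no release increases $X$, and that no phase increases it in conditional expectation, whichever block Miner 1 selects. Then $w$ enforces \frontier{}.
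\end{lemma}
\begin{proof}
Fix a strategy and stop when $H$ reaches $n$. This happens almost surely, because every block of Miner 2 raises $H$. The stopped process $X$ is a supermartingale bounded below by $-gn-1$. By Fatou's lemma its final value has expectation at most $0$, so $\E[R_n]\le gn+1$.
\end{proof}

Let $u$ be the deepest block of Miner 1, and let $f$ be the last block shared by the main chain and the path to $u$. The \emph{state} is $(a,b,c)$, where $a$ and $b$ are the distances from $f$ to $u$ and to the tip, and $c$ is $1$ if $f$ belongs to Miner 2 and $0$ otherwise. The game starts at $(0,0,0)$. The following list of transitions includes the moves called hedging and not mining in~\cite{SNS}.

\begin{lemma}\label{lem:moves}
From state $(a,b,c)$ the game moves as follows.
\begin{enumerate}
\item[(i)] A block of Miner 2 leads to $(a,b+1,c)$, raises $H$ by one and leaves $R$ unchanged.
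\item[(ii)] A new block of Miner 1 leaves $R$ and $H$ unchanged until it is released. It leads to $(a+1,b,c)$, to $(a,b,c)$, or to $(1,s,1)$ for some $s\ge0$. The last option requires $b\ge\max\{a,1\}$.
\item[(iii)] A release that moves the tip requires $a\ge b+1$. It leads to $(a-b-1,0,0)$, raises $H$ by one and raises $R$ by $b+1+cw$. Other releases leave the state, $R$ and $H$ unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain three invariants. The $a$ blocks leading from $f$ to $u$ belong to Miner 1, the $b$ blocks leading from $f$ to the tip belong to Miner 2, and every block off both the main chain and the path to $u$ has smaller level than $u$.

Part (i) is clear. In (ii), the new block cannot be at the level of $u$. If its level is smaller, the state does not change. If it is larger, the parent is either $u$ or a block of the main chain at some distance $j\ge\max\{a,1\}$ after $f$. These give $(a+1,b,c)$ and $(1,b-j,1)$. In (iii), a release that moves the tip is at level $H+1$, so $a\ge b+1$. By the level rule the released block lies on the path to $u$, and so $b+1$ blocks of Miner 1 replace $b$ blocks of Miner 2. Each move preserves the invariants.
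\end{proof}

We can therefore apply Lemma~\ref{lem:martingale} to $X=R-gH+\phi(a,b,c)$ for any potential $\phi\ge0$ with $\phi(0,0,0)=0$ that satisfies
\begin{align}
\phi(a,b,c)&\ge p\,\phi(\sigma)+q\bigl(\phi(a,b+1,c)-g\bigr)
&&\text{for each outcome $\sigma$ in (ii),}\label{eq:mine}\\
\phi(a,b,c)&\ge b+1+cw-g+\phi(a-b-1,0,0)
&&\text{for $a\ge b+1$.}\label{eq:release}
\end{align}

The recurrences of~\cite{KLSO} describe a change of branch as a capitulation from a state with $b\ge1$ to a state $(0,s,1)$. Our potentials will be at least $pw$ at the former and equal to $pw$ at the latter, and the deviations in Lemma~\ref{lem:necessary} use only moves of those recurrences. Theorems~\ref{thm:immediate} and~\ref{thm:strategic} thus hold in that formulation too.

\section{Immediate Release}\label{sec:immediate}

In this section we construct the potential for $a\le b+1$ and use it to obtain an explicit enforcing amount. We describe a state by
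\[
k=b+1-a\qquad\text{and}\qquad y=a-(1-c)w.
\]
Here $k$ is the number of blocks Miner 1 needs in order to overtake, and $y$ is the reward his branch holds in excess of an empty branch starting at a block of Miner 2. Put $\tau=q(1+qw)$, so that
\begin{equation}\label{eq:tau}
p\tau=qg\qquad\text{and}\qquad\tau=1-g+qw.
\end{equation}

Given \emph{cutoffs} $0=\eta_1\le\eta_2\le\cdots$, define
\[
F_0(y)=y-1+\tau,\qquad
F_k(y)=r^k\sum_{i\ge0}qp^i\,(y-\eta_{k+i})^+\quad(k\ge1).
\]
Informally, a branch that needs $k$ more blocks is worth pursuing only when $y>\eta_k$. The weights $qp^i$ sum to $1$, so each $F_k$ is nondecreasing and $r^k$-Lipschitz. Separating the term $i=0$ gives
\begin{equation}\label{eq:recursion}
F_k(y)=p\,r^{k-1}(y-\eta_k)^++qF_{k+1}(y)\qquad(k\ge1).
\end{equation}
We call the cutoffs \emph{admissible} if
\begin{equation}\label{eq:admissible}
F_{k-1}(\eta_k+1)\le\tau\qquad\text{for all }k\ge1.
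\end{equation}
For $k=1$ this always holds, with equality. Set $\phi(0,0,0)=0$, and at every other state with $a\le b+1$ set
\begin{equation}\label{eq:potential}
\phi(a,b,c)=pw+F_k(y).
\end{equation}
By~\eqref{eq:tau}, the case $k=0$ reads
\begin{equation}\label{eq:win}
\phi(b+1,b,c)=b+1+cw-g.
\end{equation}

\begin{lemma}\label{lem:behind}
If $w\le1/p$ and the cutoffs are admissible, then $\phi\ge0$ for $a\le b+1$, and~\eqref{eq:mine} holds at every state with $a\le b$.
\end{lemma}
\begin{proof}
Since $w\le1/p$, we have $g\le1$. Nonnegativity follows from~\eqref{eq:potential} and~\eqref{eq:win}.

At $(0,0,0)$ the outcome $\sigma$ is $(1,0,0)$ or $(0,0,0)$, so $\phi(\sigma)\le1-g$. Also $\phi(0,1,0)=pw$. The right side of~\eqref{eq:mine} is thus at most
\begin{equation}\label{eq:origin}
p(1-g)+q(pw-g)=0.
\end{equation}

At any other state with $a\le b$ we have $k\ge1$. For the three outcomes in Lemma~\ref{lem:moves}(ii), the value of $\phi(\sigma)-pw$ is bounded as follows:
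\begin{align*}
F_{k-1}(y+1)&\le F_{k-1}(\eta_k+1)+r^{k-1}(y-\eta_k)^+,\\
F_k(y)&\le r^k(y-\eta_k)^+,\\
F_s(1)&\le F_s(\eta_{s+1}+1).
\end{align*}
By~\eqref{eq:admissible}, each is at most $\tau+r^{k-1}(y-\eta_k)^+$. Hence the right side of~\eqref{eq:mine} is at most
\[
pw+(p\tau-qg)+p\,r^{k-1}(y-\eta_k)^++qF_{k+1}(y),
\]
which equals $\phi(a,b,c)$ by~\eqref{eq:tau} and~\eqref{eq:recursion}.
\end{proof}

\begin{theorem}\label{thm:immediate}
Under immediate release, every $w\ge0$ with
\[
\frac{p-q^2}{q^3}\le w\le\frac1p
\]
enforces \frontier{}. In particular, $w=2$ does so for every $p<1/2$, $w=1$ for $p\le0.456$, and $w=0$ for $p\le p^\star$.
\end{theorem}
\begin{proof}
Take all cutoffs equal to $0$. Then $F_{k-1}(1)=r^{k-1}$ for $k\ge2$, so the cutoffs are admissible when $r\le\tau$. This is the assumed inequality $p\le q^2+q^3w$.

Under immediate release every phase starts with $a\le b$, where Lemma~\ref{lem:behind} gives~\eqref{eq:mine}. A release moves the tip only when $a=b+1$, where~\eqref{eq:win} gives~\eqref{eq:release}. So Lemma~\ref{lem:martingale} applies.

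The right side of $p\le q^2+q^3w$ decreases with $p$. It is therefore enough to check the three examples at $p=1/2$, $p=0.456$ and $p=p^\star$, where they hold by substitution.
\end{proof}

\section{Strategic Release}\label{sec:strategic}

We now let Miner 1 withhold blocks, so phases may also start with $a\ge b+1$. Two further quantities appear:
\[
\lambda=\frac{q(1-g)}{q-p}
\qquad\text{and}\qquad
\Delta=(1-pw)\,\frac{q^2-p}{q-p}.
\]
The first is the value of one more block of lead. The second will be the most that a tied branch of one block may be worth before hiding that block becomes profitable. Expanding the definitions gives
\begin{equation}\label{eq:delta}
\Delta=1-pw-r\lambda
\qquad\text{and}\qquad
\Delta-p(1-w)=\frac{q\,(p^2w+1-3p)}{q-p}.
\end{equation}

\begin{theorem}\label{thm:strategic}
Under strategic release, if $w$ enforces \frontier{} then
\begin{equation}\label{eq:condition}
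w=\frac1p\qquad\text{or}\qquad
\Bigl(p\le p^\star\ \text{ and }\ \frac{3p-1}{p^2}\le w\le\frac1p\Bigr).
\end{equation}
The converse holds for all $(p,w)$ outside the rectangle $0.328<p<0.341$, $w<0.18$. In particular, $w=1/p$ enforces \frontier{} for every $p<1/2$, and $w=1$ does so if and only if $p\le p^\star$.
\end{theorem}

\begin{proof}
By the definition of $\Delta$ and the second identity in~\eqref{eq:delta}, condition~\eqref{eq:condition} is equivalent to
\begin{equation}\label{eq:condition2}
w\le1/p\qquad\text{and}\qquad\Delta\ge p(1-w)^+.
\end{equation}
We first show that it is necessary.

\begin{lemma}\label{lem:necessary}
If~\eqref{eq:condition2} fails, some strategy has gain greater than $g$.
\end{lemma}
\begin{proof}
We use strategies made of independent, identically distributed cycles of finite expected length. Each cycle ends with a block of Miner 1 at the tip, and no cycle undoes an earlier one. By the renewal reward theorem, the gain exceeds $g$ if the expected excess earned in a cycle is positive.

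When the tip belongs to Miner 2, Miner 1 can \emph{fall back}: he plays \frontier{} until he adds a block, which ends the cycle. This takes $1/p$ levels on average, so it earns expected excess $1+w-g/p=pw$.

A cycle starts at $(0,0,0)$ with Miner 1 mining on the tip. If Miner 2 finds the first block, Miner 1 falls back. Otherwise he hides his block and mines on it. Let $A$ and $B$ be the expected excess earned in the rest of the cycle from $(2,0,0)$ and from $(1,1,0)$. Using~\eqref{eq:origin}, the expected excess of the cycle is $pD$, where
\[
D=pA+q(B-g)-(1-g).
\]

At $(2,0,0)$ he can release both blocks, which gives $A=2(1-g)$. He can instead mine privately until his lead drops to one and then release his branch. This takes $1/(q-p)$ phases on average, and both $R$ and $H$ grow by the length of the branch, so
\[
A=(1-g)\Bigl(2+\frac{p}{q-p}\Bigr)=1-g+\lambda.
\]

At $(1,1,0)$ he can fall back, which gives $B=pw$. He can instead mine on his branch for one phase, releasing it if he succeeds and falling back otherwise. This gives $B=p(2-g)+q(pw-g)=p$. All of these options obey the level rule.

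With $A=2(1-g)$ and $B=pw$ we get $D=q^2(pw-1)$, which is positive if $w>1/p$. With $A=1-g+\lambda$ and $B=\max\{pw,p\}$, the first identity in~\eqref{eq:delta} gives
\[
D=q(r\lambda+B-1)=q\bigl(p(1-w)^+-\Delta\bigr),
\]
which is positive if the second inequality in~\eqref{eq:condition2} fails.
\end{proof}

For the converse, we show that withholding adds just one inequality to the requirements of Section~\ref{sec:immediate}.

\begin{lemma}\label{lem:ahead}
Suppose that $w\le1/p$ and that some admissible cutoffs satisfy $F_1(1-w)\le\Delta$. Then $w$ enforces \frontier{} under strategic release.
\end{lemma}
\begin{proof}
As in~\cite{KKKT,KLSO}, extend~\eqref{eq:win} affinely:
\[
\phi(a,b,c)=b+1+cw-g+\lambda(a-b-1)\qquad(a\ge b+1).
\]
Since $\lambda\ge1-g\ge0$, the potential remains nonnegative. Lemma~\ref{lem:behind} covers the states with $a\le b$, so let $a\ge b+1$.

Inequality~\eqref{eq:release} is an equality for $a=b+1$. For $a\ge b+2$ it reduces to $\lambda\ge1-g$.

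In~\eqref{eq:mine}, the outcome $\sigma$ is $(a+1,b,c)$ or $(a,b,c)$, so $\phi(\sigma)\le\phi(a,b,c)+\lambda$. If $a\ge b+2$, then $\phi(a,b+1,c)=\phi(a,b,c)+1-\lambda$, and~\eqref{eq:mine} follows from $p\lambda+q(1-\lambda-g)=0$.

If $a=b+1$, then $y\ge1-w$, and we have $\phi(a,b,c)=y+w-g$ and $\phi(a,b+1,c)=pw+F_1(y)$. It suffices to show that
\[
q(y+w-g)\ge p\lambda+q\bigl(pw+F_1(y)-g\bigr).
\]
By~\eqref{eq:delta} this says $F_1(y)\le\Delta+y-(1-w)$. It holds at $y=1-w$ by assumption, and for larger $y$ because $F_1$ is $1$-Lipschitz.
\end{proof}

It remains to choose the cutoffs, assuming~\eqref{eq:condition} and hence~\eqref{eq:condition2}.

\medskip\noindent\emph{Case 1: $w\ge1$.}
Take all cutoffs equal to $0$, so that $F_1(1-w)=0\le\Delta$. They are admissible if $r\le\tau$. For $w=1/p$ this holds because $\tau=q/p>1$, and for $p\le p^\star$ because $r\le q\le\tau$.

\medskip
From now on $w<1$, so $p\le p^\star$ and $r\le q\le\tau$. For a parameter $\eta\ge0$, take $\eta_2=\eta$ and $\eta_k=\eta+1$ for $k\ge3$. Condition~\eqref{eq:admissible} holds for $k\ge4$, where its left side is $r^{k-1}$. It holds for $k=3$ because
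\[
F_2(\eta+2)=r^2(1+q)=r(r+p)\le r.
\]
What is left is~\eqref{eq:admissible} for $k=2$ and the inequality $F_1(1-w)\le\Delta$. These read
\begin{equation}\label{eq:two}
p(\eta+1)+p^2\le q+q^2w
\qquad\text{and}\qquad
p^2(1-w-\eta)^+\le\Delta-p(1-w).
\end{equation}

\medskip\noindent\emph{Case 2: $p^2/q\le w<1$.}
Take $\eta=1-w$. The second inequality in~\eqref{eq:two} follows from~\eqref{eq:condition2}. The first rearranges to $3p-1+p^2\le(p^2+q)w$, which is the sum of $3p-1\le p^2w$ and $p^2\le qw$.

\medskip\noindent\emph{Case 3: $p\le0.328$ and $w<1$.}
Take $\eta=0.72$. The first inequality holds because $1.72p+p^2\le0.671744<q$. By~\eqref{eq:delta}, the second follows from
\[
0.28\,p^2(1-2p)\le\frac{0.28}{27}<0.672\cdot0.016\le q(1-3p).
\]

\medskip
In each case Lemma~\ref{lem:ahead} applies. A pair covered by none of them has $p>0.328$ and $(3p-1)/p^2\le w<p^2/q$, so $(3p-1)q-p^4<0$. This polynomial is increasing on $[0,1/2]$ and positive at $0.341$. Therefore $p<0.341$ and $w<0.341^2/0.659<0.18$, and the pair lies in the excluded rectangle.
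\end{proof}

Figure~\ref{fig:region} shows the result. For a fixed $w\in[0.18,1]$, \frontier{} is a best response exactly when $p\le2/(3+\sqrt{9-4w})$. Some exception for small $w$ is unavoidable, since at $w=0$ this formula gives $1/3$ and profitable deviations are known slightly below that value~\cite{SSZ,GP}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{axis}[width=9cm,height=6.5cm,xlabel=$p$,ylabel=$w$,
 xmin=0.3,xmax=0.5,ymin=0,ymax=3.5,grid=major]
\addplot[draw=blue,fill=blue!15] coordinates
 {(0.3,0) (0.3333,0) (0.34,0.173) (0.35,0.408) (0.36,0.617)
  (0.37,0.804) (0.382,1) (0.382,2.618) (0.36,2.778)
  (0.34,2.941) (0.32,3.125) (0.3,3.333) (0.3,0)};
\addplot[blue,very thick,domain=0.3:0.5,samples=60] {1/x};
\addplot[draw=black,fill=gray!60] coordinates
 {(0.328,0) (0.341,0) (0.341,0.18) (0.328,0.18) (0.328,0)};
\end{axis}
\end{tikzpicture}
\caption{The enforcing amounts under strategic release are the blue region and the curve $w=1/p$. The gray rectangle is excluded from the characterization.}
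\label{fig:region}
\end{figure}

\subsection{Dropping the level rule}

In the \emph{unrestricted game}, release is strategic and Miner 1 may create any number of blocks at each level. He can then keep several branches alive, and Lemma~\ref{lem:moves} no longer applies. The threshold $p^\star$ survives this change, while the amount $1/p$ does not.

\begin{theorem}\label{thm:unrestricted}
In the unrestricted game, $w=1$ enforces \frontier{} for every $p\le p^\star$. For $p>p^\star$, no $w$ does.
\end{theorem}
\begin{proof}
Let $w=1$ and $p\le p^\star$, so that $g=1-q^2\le q$. For a block $v$, let $Y(v)$ count the blocks on the path to $v$, other than the root, that belong to Miner 1 or have a parent that does. Charging each collected payment to the first block of the preceding run of Miner 2 shows that $R\le Y(\text{tip})$.

Let $Y^*$ be the maximum of $Y$ over all blocks, public or private. Call a block of Miner 1 with $Y=Y^*$ a \emph{record}. Put $X=Y^*-gH+\psi$, where
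\[
\psi=\begin{cases}
0&\text{if the tip is a record,}\\
-g&\text{if a record exists but the tip is not one,}\\
-q&\text{if no record exists.}
\end{cases}
\]
Then $X$ starts at $0$ and $X\ge R-gH-1$. A release does not change $Y^*$ or the set of records. If it moves the tip, it raises $H$ by one and $\psi$ by at most $g$. So no release increases $X$.

Consider a phase, and let $\psi$ denote the value at its start. If Miner 1 finds a block, either $Y^*$ is unchanged, or it rises by one and the new private block is the only record. In both cases $X$ rises by at most $1-g-\psi$.

Suppose that the tip is a record. A block of Miner 2 then raises $Y^*$ by one and leaves no record, so the expected change of $X$ is at most $p(1-g)+q(1-g-q)=0$. If the tip is not a record, a block of Miner 2 changes neither $Y^*$ nor $\psi$. As $-\psi\le q$, the expected change is at most $p(1-g+q)-qg=0$. Lemma~\ref{lem:martingale}, which does not use the level rule, proves the first claim.

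Now let $p>p^\star$. The deviations of Lemma~\ref{lem:necessary} are still available, so only $w=1/p$ remains, and then $g=1$. Consider the cycle in which Miner 1 builds a private branch on the tip until Miner 2 finds a block, and then falls back. Its expected excess is $-g+pw=0$. With probability $p^3q$, his branch has at least three blocks and Miner 2 also wins the first phase of the fallback. In that event, let Miner 1 end the cycle by releasing his first three blocks. This earns $3-g=2$ in place of $pw=1$, so the modified cycle has expected excess $p^3q>0$.
\end{proof}

\subsection{Paying forward a variable amount}

Beyond $p^\star$, no constant amount enforces \frontier{} and leaves the honest miners a profit. We now achieve both with an amount that depends on the chain. Amounts that vary from block to block were already considered in~\cite{KLSO}. Our rule uses $p$ and the labels of earlier blocks, and the sum it passes along is not bounded in advance.

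\begin{definition}[\quota]
Let $\rho=1-r=(1-2p)/(1-p)$. A miner following \quota{} mines and releases as in \frontier{}. Along a chain, let $K_n$ be the total kept for the blocks of Miner 2 at levels up to $n$, with $K_0=0$. For a block at level $n$, he keeps $\min\{1,\rho n-K_{n-1}\}$. He pays forward the rest of the block reward, together with whatever the parent block paid forward.
\end{definition}

The reward $R$ of Miner 1 again consists of his block rewards on the main chain and the amounts paid forward to those blocks.

\begin{theorem}\label{thm:variable}
For every $p<1/2$, if Miner 2 follows \quota{}, then \frontier{} is a best response of Miner 1, even in the unrestricted game. Every block of Miner 2 on the main chain has a net reward of at least $\rho>0$.
\end{theorem}
\begin{proof}
By induction $K_n\le\rho n$ along every chain, so the amount kept for each block of Miner 2 is at least $\rho$. Also $R_n=n-K_n-P_n$, where $P_n\ge0$ is the amount paid forward by the tip. Under \frontier{}, $P_n$ is at most the length of the final run of Miner 2, which has expectation at most $q/p$. So \frontier{} has gain at least $1-\rho=r$.

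For the upper bound we use the counting argument behind chain quality~\cite{GKL}. Fix any strategy and consider the main chain when $H$ reaches $n$, after $t$ phases. Let $m\le n$ be the last level with $K_m=\rho m$, and let $N$ be the number of blocks of Miner 1 on this chain after level $m$. Miner 2 keeps $1$ for each of his blocks after level $m$, so
\[
R_n\le n-K_n=n-\rho m-(n-m-N)=rm+N.
\]

The block at level $m$ is the root or belongs to Miner 2, since otherwise $K_m=K_{m-1}<\rho m$. It was therefore the tip when it was created, say in phase $s$, with $s=0$ for the root. In phases $s+1,\dots,t$, Miner 1 found at least $N$ blocks. Miner 2 found at most $n-m$, because each of his blocks raises $H$.

Let $S_j$ be the number of blocks found by Miner 1 in the first $j$ phases, minus $r$ times the number found by Miner 2. Let $T\ge t$ be the phase in which Miner 2 finds his $n$th block. Then
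\[
R_n\le rn+S_t-S_s\le rn+2\max_{j\le T}|S_j|.
\]
The steps of $S$ are independent, with mean $0$ and variance $r$, and $\E[T]=n/q$. Wald's identity gives $\E[S_T^2]=rn/q\le2n$. By Doob's inequality, $\E[R_n]\le rn+4\sqrt{2n}$, so no strategy has gain above $r$.
\end{proof}

\end{document}
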